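# Phase boundaries of two-component bosons on a two-leg flux ladder beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Using operator inequalities that hold uniformly in the system size, we locate the supercounterfluid (SCF) lobes of the non-hard-core two-component Bose-Hubbard ladder at weak hopping. No mean-field decoupling or occupation cutoff is used. For every half-integer filling, every ratio of the leg hopping $J$ to the rung hopping $K$, and every flux below an explicit threshold, the term linear in $J$ in the lobe boundary is followed by a nonanalytic term $J^{5/3}$, whose coefficient we determine. The density is exactly constant inside the lobe. It changes by an amount of order $J^{1/3}$ within a chemical-potential window $o(J^{5/3})$, so the scaled equation of state is discontinuous. We also prove that, for small $J/K$ and $K/U$, a loophole plateau exists at each filling $\rho=1/4,3/4,5/4,\dots$ and at every flux, and that the flux widens it to first order in $J$.

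## 1. Introduction

Two bosonic species in an optical lattice can have a frozen total density while their relative density remains mobile. At odd total filling and strong repulsion, each site carries a pseudospin 1/2 with XXZ superexchange. The easy-plane regime of this exchange gives the SCF phase [1,2].

Ladders add a rung coupling and a magnetic flux. For one species, strong rungs produce insulators at fractional site filling, known as loophole or rung-Mott phases [3–6]. Two hard-core species were studied by the density-matrix renormalization group in Ref. [7]. For non-hard-core mixtures, Chen and Liu [8] obtained a cluster Gutzwiller phase diagram containing Mott lobes (2MI), conventional SCF lobes, several loophole SCF regions and a superfluid (2SF). They checked the 2MI-2SF boundary against the strong-coupling expansion [9,10]. They also noted that this expansion cannot locate the SCF-2SF boundary.

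There are two obstacles to going further. First, a doped hole polarizes the spin background, as in Nagaoka's theorem [11]. Visscher [12] and Emery, Kivelson and Lin [13] argued that the competition between this effect and superexchange causes phase separation of electrons. We borrow this physical picture. Related coexistence and first-order transitions have been found for bosons in two dimensions by Monte Carlo and variational methods [14,15].

Second, the spin sector may be gapless, so proofs of the single-species Mott phase [16] do not apply. Grover [17] recently overcame the corresponding difficulty in the fermionic Hubbard model, obtaining a lower bound on the charge gap by a world-line argument. That bound does not involve the exchange energy of the background, which fixes the first correction to the boundary in the present problem.

Here we derive matching inner and outer bounds on the conventional SCF lobes (Theorem 2) and establish the loophole plateaus (Theorem 1). Section 2 defines the model and Sec. 3 proves a criterion for an exact plateau. Section 4 contains the results and Sec. 5 summarizes them. Two technical estimates are proved in the appendices.

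## 2. Model

We set $U=1$ and write $V=U_{ab}$, with $0<V<1$. On an interval $I$ of rungs with open ends, the Hamiltonian is

$$
\begin{aligned}
H_I(\mu)={}&\sum_\ell T_\ell-K\sum_{\ell,\alpha}\left(\alpha^\dagger_{\ell,1}\alpha_{\ell,2}+\text{H.c.}\right)\\
&+\frac12\sum_{\ell,\alpha,p}n^\alpha_{\ell,p}(n^\alpha_{\ell,p}-1)+V\sum_{\ell,p}n^a_{\ell,p}n^b_{\ell,p}-\mu Q_I,\\
T_\ell={}&-J\sum_{\alpha,p}\left(e^{(-1)^pi\phi/2}\alpha^\dagger_{\ell,p}\alpha_{\ell+1,p}+\text{H.c.}\right).
\end{aligned}\tag{1}
$$

Here $\alpha=a,b$ labels the species, $p=1,2$ labels the leg, and $|\phi|\le\pi$. We measure the charge from an integer rung filling $\nu\ge1$. Thus $q_\ell=n_\ell-\nu$ and $Q_I=\sum_{\ell\in I}q_\ell$, where $n_\ell$ counts all bosons on rung $\ell$.

Let $E_L(\mu)$ be the lowest eigenvalue on $L$ rungs, over all particle numbers. Joining ground states of definite particle number gives $E_{L+L'}\le E_L+E_{L'}$. Hence $e(\mu)=\lim E_L/L=\inf E_L/L$, and

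$$G_I\equiv H_I(\mu)-|I|\,e(\mu)\ge0. \tag{2}$$

The function $e$ is concave, and the density per site and per species obeys $4\rho=\nu-e'(\mu)$. The plateau $\rho=\nu/4$ is therefore the interval $\mathcal M_\nu=[\mu_-,\mu_+]$ on which $e$ is maximal. Following Ref. [8], we call it a loophole for odd $\nu$ and a conventional SCF lobe for $\nu=4m+2$. Our theorems concern the energy and the density, and these names only label the regions.

An isolated site has a unique ground state at even filling and a doublet at odd filling. Its filling changes from $n$ to $n+1$ at

$$\bar\mu_n=\lfloor n/2\rfloor+V\lceil n/2\rceil. \tag{3}$$

Throughout, $J$ and $K$ are small and $\mu$ is bounded. Positive constants $C,c$ may depend on $\nu$ and $V$, but never on $J$ or the length. In Secs. 3 and 4.1 they are also independent of $K$ and $\phi$.

## 3. Charge localization approach

Perturbative energy bounds have errors proportional to $L$, so they cannot by themselves exclude a very small doping. We avoid this problem by confining one excess charge to a finite window.

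The tool is the IMS localization formula [18]. For real functions $\chi_\alpha$ of the occupation configuration $\omega$, with $\sum_\alpha\chi_\alpha^2=1$,

$$
\sum_\alpha\langle\chi_\alpha\psi|H|\chi_\alpha\psi\rangle-\langle\psi|H|\psi\rangle
=-\frac12\sum_{\omega,\omega'}\psi^*(\omega)H_{\omega\omega'}\psi(\omega')\sum_\alpha[\chi_\alpha(\omega)-\chi_\alpha(\omega')]^2. \tag{4}
$$

**Lemma 1.** For each rung $\ell\in I$ and each interval $I'\subset I$,

$$n_\ell\le C(1+G_I),\qquad G_{I'}\le G_I+CJ(1+G_I).$$

*Proof.* We have $\pm T_\ell\le J(n_\ell+n_{\ell+1})$. The repulsion gives $G_{\{\ell\}}\ge2n_\ell-C$. In a normalized state, choose the rung with the largest mean occupation $n_*$, and split $I$ on both sides of it. Equation (2) gives $\langle G_I\rangle\ge2n_*-C-4Jn_*$, which proves the first bound. Splitting $I$ at the ends of $I'$ then gives the second. ∎

**Lemma 2.** There is a constant $C_*$ with the following property. Suppose that $\mu\le\mu'-C_*J$ for some $\mu'\in\mathcal M_\nu$. Suppose also that a normalized state of definite charge $Q_I<0$ has $\langle G_I\rangle=g\le J$. Then for each $R=1,2,4,\dots$ there are an interval $W\subset I$ of at most $3R$ rungs and a normalized state with

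$$\langle G_I\rangle\le g+CJ/R,$$

all of whose configurations have $q_\ell<0$ for some $\ell\in W$.

*Proof.* Put $u=\mu'-\mu$. Since $e(\mu')\ge e(\mu)$, Eq. (2) at $\mu'$ gives $G_{I'}\ge uQ_{I'}$. Together with $G_{I'}\ge0$, this implies $G_{I'}\ge u\,\mathbf 1[Q_{I'}>0]$.

Set $q_\ell=0$ outside $I$. Define $t_\ell=1$ if $\sum_{\ell'\le\ell}q_{\ell'}<0$, and $t_\ell=0$ otherwise. Let $t_B$ be its average over a block $B$ of rungs.

If $\ell<\ell'$, $t_\ell=1$ and $t_{\ell'}=0$, then the interval $(\ell,\ell']$ has positive charge. By Lemma 1, every normalized state with $\langle G_I\rangle\le CJ$ therefore satisfies

$$\langle t_B(1-t_{B'})\rangle\le CJ/u<1/25 \tag{5}$$

for $B$ to the left of $B'$, once $C_*$ is large.

Call a state *localized at scale $R$* if there are two blocks $B<B'$ of length $R$, adjacent or separated by one such block, with $t_B\le2/5$ and $t_{B'}\ge3/5$ on its support. The given state is localized at any scale $R\ge|I|$, with the blocks on either side of $I$.

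To pass from $R$ to $R/2$, halve these two or three blocks and add one half-block on each side. Take a smooth partition $\chi_0^2+\chi_*^2+\chi_1^2=1$ on $[0,1]$, with supports in $[0,2/5]$, $[1/5,4/5]$ and $[3/5,1]$. Apply it to the average of $t$ on each of the at most eight new blocks.

A hop between rungs $\ell$ and $\ell+1$ changes only $t_\ell$, so it changes one average by at most $2/R$. At most $4R$ values of $\ell$ contribute. By Eq. (4) and Lemma 1, some normalized piece has its energy raised by at most $CJ/R$.

Apply Eq. (5) to this piece. The added left block must have label $0$, and the added right block must have label $1$. Moreover, a label in $\{*,1\}$ cannot precede a label in $\{0,*\}$. The labels thus consist of zeros, at most one $*$, and ones, in that order. The piece is localized at scale $R/2$.

The energy increments form a geometric series. The energy therefore stays below $CJ$, with $C$ independent of $C_*$, and the total increase is at most $CJ/R$ at the final scale. There, every configuration has $t_\ell=0$ somewhere in $B$ and $t_{\ell'}=1$ somewhere in $B'$. A rung between these points has negative charge. ∎

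We call $\mu$ *stable against holes* if there are one-rung operators $w_\ell\ge\mathbf 1[q_\ell<0]$ and positive numbers $\gamma,\epsilon,\beta$ such that, for all $I$,

$$G_I\ge\gamma\sum_{\ell\in I}w_\ell-\epsilon|I|-\beta,\qquad \pm T_\ell\le C_0J(w_\ell+w_{\ell+1})+\beta, \tag{6}$$

$$C_1\left(\beta+\sqrt{J\epsilon}\right)\le\gamma\le J. \tag{7}$$

Here $C_0$ is any fixed constant and $C_1$ is sufficiently large in terms of it. Stability against particles is defined in the same way, with $q_\ell>0$.

**Proposition 3.** If $\mu_1$ is stable against holes, $\mu_2$ is stable against particles, and $\mu_2-\mu_1\ge2C_*J$, then $[\mu_1,\mu_2]\subset\mathcal M_\nu$.

*Proof.* Choose $\mu'\in\mathcal M_\nu$. Either $\mu'\ge\mu_1+C_*J$ or $\mu'\le\mu_2-C_*J$. The argument, including Lemma 2, is unchanged by reversing the sign of the charge, so we assume the first case. It suffices to show $\mu_1\in\mathcal M_\nu$, because $\mu_1$ can then serve as $\mu'$ for $\mu_2$.

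Work at $\mu=\mu_1$. By Eq. (6), the mean of $\langle w_\ell\rangle$ in the ground state of a very long ladder is at most $\epsilon/\gamma+o(1)$. Cut this ladder into pieces of length $L$ and average over the position of the cuts. This gives, for every $L$,

$$E_L-Le\le2C_0J\epsilon/\gamma+\beta\le\beta+C\sqrt{J\epsilon}\le J. \tag{8}$$

Suppose that $e(\mu)<e(\mu')$. Sectors with $Q_I\ge0$ have $G_I\ge L[e(\mu')-e(\mu)]$, so for large $L$ the ground state has negative charge. Apply Lemma 2 to it, with $R$ within a factor of two of $\sqrt{J/\epsilon}$. The resulting state has $\langle G_I\rangle\le\beta+C\sqrt{J\epsilon}$.

Let $W_j$ be $W$ enlarged by $j$ rungs on each side, within $I$, and put $S_j=\sum_{\ell\in W_j}\langle w_\ell\rangle$. Then $S_0\ge1$. Choose $j\ge1$ to maximize $e^{-j/R}S_{j-1}$. It follows that

$$S_{j+1}\le e^{2/R}S_{j-1},\qquad |W_j|\le3R+2j\le5R\,S_{j-1}.$$

Cutting out $W_j$ and using Eqs. (2) and (6), we obtain

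$$
\begin{aligned}
\langle G_I\rangle&\ge\gamma S_j-\epsilon|W_j|-C_0J(S_{j+1}-S_{j-1})-3\beta\\
&\ge S_{j-1}\left(\gamma-C\sqrt{J\epsilon}\right)-3\beta.
\end{aligned}
$$

For large $C_1$ this contradicts the upper bound on $\langle G_I\rangle$. ∎

## 4. Results

### 4.1. The loophole phases: odd $\nu$

Write $\nu=2n+1$ and $f=\lfloor n/2\rfloor+1$, and define

$$c_\phi=\max\{\cos(\phi/2),\ \cos(|\phi|/2-\pi/3)\}.$$

**Theorem 1.** For every odd $\nu$ there are $c,C>0$ such that, for $K\le c$, $0<J\le cK$ and every flux,

$$f(K-2Jc_\phi)-\mathcal R\ \le\ \pm(\mu_\pm-\bar\mu_n)\ \le\ f\left(K-2J\cos\frac\phi2\right)+\mathcal R, \tag{9}$$

where $\mathcal R=C(K^2+J^{3/2}K^{-1/2})$. At the edge facing a rung filling divisible by four, $c_\phi$ can be replaced by $\cos(\phi/2)$.

*Proof.* We treat the lower edge, since the upper one is identical with particles in place of holes. Among the lowest site states with $n$ and $n+1$ bosons, hopping exchanges the spinless state and the doublet with Bose factor $f$. An isolated rung therefore changes its filling from $\nu-1$ to $\nu$ at $\mu_r=\bar\mu_n-fK+O(K^2)$.

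At $\mu_r$, measure energies from the rung ground state. The *low* states are a bonding doublet with $\nu$ bosons and either one or four *defect* states with $\nu-1$ bosons. The defect energies lie in $[0,CK^2]$. Let $d_\ell$ project on the defects. Let $h_\ell$ be the rung energy restricted to the states that are not low. On those states, $h_\ell\ge cK(1+n_\ell)$.

Between low states, $T_\ell$ moves a defect by one rung. Up to $O(JK)$, the amplitude is $-fJ\cos(\phi/2)$ if the defect has no spin. If it carries two spins, the amplitude is

$$-\tfrac12fJ\left[e^{\pm i\phi/2}(12)+e^{\mp i\phi/2}(23)\right],$$

where the transpositions act on the three spins of the two rungs. Since $(12)(23)$ has eigenvalues $1$ and $e^{\pm2\pi i/3}$, this operator has norm $fJc_\phi$. The low block of $\pm T_\ell$ is thus at most $(fJc_\phi+CJK)(d_\ell+d_{\ell+1})$. By the Cauchy-Schwarz inequality, the rest of $\pm T_\ell$ is at most $(h_\ell+h_{\ell+1})/8+CJ^2/K$.

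Take $\mu=\mu_r+2fJc_\phi+CJK+\gamma$ with $\gamma\le J/2$. Then

$$H_I(\mu)\ge\gamma\sum_\ell d_\ell+\frac12\sum_\ell h_\ell-\frac{CJ^2}{K}|I|, \tag{10}$$

while a product of doublets gives $e(\mu)\le0$. Equations (6) and (7) hold with $w_\ell=d_\ell+h_\ell/J$, $\epsilon=\beta=CJ^2/K$ and $\gamma=CJ^{3/2}K^{-1/2}$. The points obtained at the two edges are about $2fK\gg J$ apart. Proposition 3 gives the first inequality in Eq. (9).

For the second inequality, Eq. (10) shows that $\max e\ge-CJ^2/K$. Set $\mu=\mu_r+2fJ\cos(\phi/2)-\mathcal R$. Put one defect in the lowest standing wave on each segment of $\Lambda\simeq\sqrt{K/J}$ rungs, with all spins up. This gives

$$e(\mu)\le\frac{-\mathcal R+CK^2+CJ/\Lambda^2}{\Lambda},$$

which is below $\max e$ if the constant in $\mathcal R$ is large. ∎

For $|\phi|\le\pi/3$ the bounds match, and the loophole has width $2f[K-2J\cos(\phi/2)]+O(\mathcal R)$. More generally, when $K^2\ll J\ll K$, every fixed nonzero flux widens every loophole. The regions found in Ref. [8] are thus the first members of an infinite sequence.

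### 4.2. The conventional SCF lobes: $\nu=4m+2$

We now fix $r=K/J>0$ and $\phi$, and let $J\to0$. Constants may depend on these fixed parameters. Put $f=m+1$, $s=\sin(\phi/2)$ and

$$\lambda=f\left(K+2J\cos\frac\phi2\right),\quad \kappa=f\left(\cos\frac\phi2-\frac{2s^2}{r}\right),\quad \delta=J^{1/3},\quad \sigma=J^{5/3}. \tag{11}$$

Near the two edges, we parametrize the chemical potential by a fixed number $x>0$:

$$\mu=\bar\mu_{2m}+\lambda-x\sigma\qquad\text{or}\qquad\mu=\bar\mu_{2m+1}-\lambda+x\sigma. \tag{12}$$

#### 4.2.1. Strong-coupling Hamiltonian

The low states of a site are now the doublet $(n^a,n^b)=(m+1,m),(m,m+1)$ and one spinless defect. The defect is $(m,m)$ at the lower edge and $(m+1,m+1)$ at the upper edge. Let $d_i$ project on it at site $i$, and put $N_d=\sum_id_i$.

Let $h_i$ be the site energy at $\bar\mu_{2m}$ or $\bar\mu_{2m+1}$, respectively, measured from its minimum. It vanishes on low states and is at least $c(1+n_i)$ on all others. Put $D=\sum_ih_i$.

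The first-order Hamiltonian $T_\infty$ exchanges a defect with a neighboring spin. Its amplitudes are $-fK$ and $-fJe^{\pm i\phi/2}$. The two edges differ only in the sign of $\phi$, which plays no role.

At second order, take a bond between two spins with hopping modulus $t$. In units of $t^2$, it has the following matrix elements:

- $-4f^2$ for parallel spins;
- $-2f^2/V-2m(m+2)/(2-V)$ for antiparallel spins;
- $-2f^2/V$ for the exchange of antiparallel spins.

Up to a constant, this is the XXZ coupling [1] $J^2X$, with

$$X=\sum_{\langle ii'\rangle}\frac{t_{ii'}^2}{J^2}\left[A(1-\boldsymbol\tau_i\cdot\boldsymbol\tau_{i'})+\Delta\,\tau^z_i\tau^z_{i'}\right], \tag{13}$$

$$A=\frac{f^2}{V},\qquad\Delta=2f^2\left(\frac1V-1\right)+\frac{m(m+2)}{2-V}>0.$$

Here $\boldsymbol\tau$ are Pauli matrices, and $t_{ii'}$ equals $J$ on legs and $K$ on rungs. Bonds touching a defect are omitted.

Let $-b$ be the ground-state energy per rung of $X$ without defects. It does not depend on the flux. A state polarized along $\tau^x$ has zero energy, so $bJ^2$ is the cost per rung of polarizing the background. A product of rung triplets with $\langle\tau^z_1\tau^z_2\rangle=-\zeta$ and $\langle\tau^x\rangle=\sqrt{1-\zeta^2}$ shows that

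$$b\ge\max_{0\le\zeta\le1}\left(r^2\Delta\zeta-2A\zeta^2\right)>0. \tag{14}$$

Define $\mathcal K=T_\infty+\lambda N_d$. Let $\mathcal E_L(x)$ be the lowest eigenvalue of $\mathcal K+J^2X-x\sigma N_d$ on $L$ rungs. Appendix A proves the following comparison.

**Lemma 4.** Let $\mu$ be given by Eq. (12), and let $0\le\theta\le1/4$ and $0\le\eta\le1$. There is a number $e_*$, independent of $x,\theta,\eta$, such that the lowest eigenvalue of $H_I(\mu)-\theta D-\eta\sigma N_d-Le_*$ lies between

$$\mathcal E_L(x+\eta+C\delta)-\mathcal R'\quad\text{and}\quad\mathcal E_L(x+\eta-C\delta)+\mathcal R',$$

where $L=|I|$ and $\mathcal R'=C(J+\theta)J^2L+CJ^2$.

#### 4.2.2. The kinetic energy of the defects

A flux can destabilize Nagaoka's polarized state [19]. We therefore assume

$$\Phi\equiv|\phi|+2\arctan\frac{2|s|}{r}<\frac\pi3. \tag{15}$$

This holds at zero flux for every $r$. It covers $|\phi|\le0.35$ at $J=K$, and the range approaches $|\phi|<\pi/3$ for strong rungs. It also implies $\kappa>0$.

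We decompose $\mathcal K$ into plaquette terms $F_\ell$ and two end terms. Each $F_\ell$ contains its two leg bonds, a potential $\lambda/2$ per defect, and its two rung bonds with amplitudes $-f(K/2\pm iJs)$. The signs are chosen so that the imaginary parts cancel between neighboring plaquettes and increase the modulus of the plaquette flux to $\Phi$.

Consider one defect on a plaquette whose three spins are fully symmetric. Let $u,g$ be the even and odd combinations $(\psi_1\pm\psi_2)/\sqrt2$ on one rung, and $u',g'$ those on the next. Completing the square gives, up to the sign of $s$,

$$\langle F_\ell\rangle=\kappa J|u'-u|^2+\frac\lambda2|g'-g|^2+\frac{fK}{2}\left|g+g'+\frac{2is}{r}(u'-u)\right|^2. \tag{16}$$

This vanishes only for a constant wave function.

For general spins, a circuit of the defect permutes the three spins cyclically. The effective flux $\Psi$ is therefore $\Phi$ for total spin $3/2$ and $\Phi\pm2\pi/3$ for total spin $1/2$. With $K'=|K/2+iJs|$, the lowest eigenvalue of $F_\ell$ is

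$$\frac\lambda2-f\sqrt{J^2+K'^2+2JK'|\cos(\Psi/2)|}.$$

It is zero for $\Psi=\Phi$. By Eq. (15), it is strictly positive for total spin $1/2$.

A plaquette with two or more defects holds at most two spins. Each spin has hopping energy at least $-\lambda/2$, with equality only in the constant orbital. The hard core prevents both from occupying that orbital, so $F_\ell\ge cJ$ in these sectors. Finally, an end term is the restriction of a plaquette term to one rung. It is at least $cJ$ when that rung holds a defect.

Thus $\mathcal K\ge0$, and low-energy defects avoid each other and require symmetric spins nearby. This suggests a Tonks-Girardeau gas [20] with dispersion $\kappa Jk^2$ in a polarized background. At $y\delta$ defects per rung, its energy per rung is $J^2(\pi^2\kappa y^3/3-xy)$. The minimum over $y$ is $-J^2p(x)$, where

$$p(x)=\frac{2x^{3/2}}{3\pi\sqrt\kappa}. \tag{17}$$

The next statement, proved in Appendix B, shows that to leading order no state does better than this gas or the undoped ladder.

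**Proposition 5.** Assume Eq. (15) and fix $x,\eta>0$. For sufficiently small $J$ and all $L$,

$$\mathcal E_L(x-\eta)\ge-J^2L\max\{b,p(x)\}-CJ^2. \tag{18}$$

Moreover,

$$\limsup_{L\to\infty}\frac{\mathcal E_L(x)}{L}\le-J^2\max\{b,p(x)-\eta\}. \tag{19}$$

#### 4.2.3. Phase boundary and density jump

**Theorem 2.** Fix $m\ge0$, $0<V<1$, $r>0$ and a flux obeying Eq. (15). As $J\to0$, the edges of the plateau $\rho=m+1/2$ are

$$
\begin{aligned}
\mu_-&=m+mV+(m+1)\left(K+2J\cos\frac\phi2\right)-[x_c+o(1)]J^{5/3},\\
\mu_+&=m+(m+1)V-(m+1)\left(K+2J\cos\frac\phi2\right)+[x_c+o(1)]J^{5/3},
\end{aligned}\tag{20}
$$

with

$$x_c=\left(\frac{3\pi b\sqrt\kappa}{2}\right)^{2/3}>0. \tag{21}$$

At the chemical potentials (12), with $x$ fixed and $J$ small,

$$
|4\rho-\nu|=\begin{cases}0,&x<x_c,\\[2pt] \left[\pi^{-1}\sqrt{x/\kappa}+o(1)\right]J^{1/3},&x>x_c.\end{cases} \tag{22}
$$

*Proof.* The number $x_c$ solves $p(x_c)=b$. First let $x<x_c$, and choose $0<\eta\le1$ with $x+3\eta\le x_c$. Define $w_\ell$ as the sum of $d_i+h_i/J$ over the two sites of rung $\ell$.

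Lemma 4 and Eq. (19) give $e(\mu)\le e_*-bJ^2+CJ^3$. Next use Lemma 4 with $\theta=\eta\sigma/J=\eta J^{2/3}$, together with Eq. (18) at $x_c$. The result is

$$G_I\ge\eta\sigma\sum_\ell w_\ell-CJ^{8/3}|I|-CJ^2.$$

The low block of the hopping on a bond is bounded by $CJ(d_i+d_{i'})$. The remainder is bounded by $h_i+h_{i'}+CJ^2$. Hence Eq. (6) holds with

$$\gamma=\eta J^{5/3},\qquad\epsilon=CJ^{8/3},\qquad\beta=CJ^2.$$

Since $\sqrt{J\epsilon}=CJ^{11/6}\ll\gamma$, Eq. (7) also holds. By Proposition 3, both points (12) belong to $\mathcal M_\nu$. Taking a slightly larger $x$ shows that they are interior points.

For every $x>0$, Lemma 4 and Proposition 5 give

$$\lim_{J\to0}\frac{e(\mu)-e_*}{J^2}=-\max\{b,p(x)\}. \tag{23}$$

For $x>x_c$ this is below the value on the plateau, which proves Eq. (20). The functions in Eq. (23) are concave in $x$, so their one-sided derivatives converge wherever the limit is differentiable. Since $J^2/\sigma=\delta$ and $p'(x)=\pi^{-1}\sqrt{x/\kappa}$, Eq. (22) follows. ∎

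Equation (20) shows why an ordinary strong-coupling expansion cannot give this boundary: it has no power series in $J$. Across a window of width $o(J^{5/3})$, the defect density per rung rises from exactly zero to

$$\left(\frac{3bJ}{2\pi^2\kappa}\right)^{1/3}[1+o(1)]. \tag{24}$$

The defects enter collectively because they share the cost of polarizing the background. The flux acts only through $\lambda$ and $\kappa$. It enlarges the lobe at order $J$, reduces the $J^{5/3}$ term, and increases the density step.

## 5. Conclusions

We have determined both edges of every conventional SCF lobe of the non-hard-core ladder through order $J^{5/3}$, together with a discontinuous scaled equation of state. We have also established a loophole plateau at every odd rung filling and every flux. The results apply to the full Hamiltonian in the thermodynamic limit and need no spin gap.

Several questions remain open. Theorem 2 confines the density rise to a window $o(J^{5/3})$, but does not prove a strict discontinuity at fixed $J$. The flux condition (15) is sufficient and may not be optimal. The constants in Theorem 1 have not been evaluated, so it does not decide whether the loopholes reported in Ref. [8] at $J=K$ and large flux survive beyond mean-field theory. The spin correlations inside the plateaus have not been addressed.

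## Appendix A. Proof of Lemma 4

We use a local Schrieffer-Wolff transformation [21], adapted to unbounded occupations. Let $P_Y$ project on the low states of all sites in a set $Y$.

For a bond $Y=\{i,i'\}$ with hopping $T_Y$, remove the part $(1-P_Y)T_Y(1-P_Y)$. This part is bounded in both directions by $CJ(h_i+h_{i'})$. What remains, $\hat T_Y$, has norm $O(J)$. The $O(J)$ shift of the chemical potential on states that are not low is likewise bounded by $CJD$. Up to a constant, the operator in the lemma therefore lies between the two operators

$$H'=(1-\theta')D+\sum_Y\hat T_Y+vN_d,$$

with $\theta'=\theta\pm CJ$ and $v=\lambda-(x+\eta)\sigma$.

Define $S=\sum_YS_Y$, where

$$S_Y=\frac{1-P_Y}{(1-\theta')(h_i+h_{i'})}\,T_YP_Y-\text{H.c.}$$

Each $S_Y$ has norm $O(J)$, and $[S,(1-\theta')D]$ cancels the off-diagonal blocks of all $\hat T_Y$. Taylor's formula with remainder gives

$$e^SH'e^{-S}=(1-\theta')D+\sum_YP_YT_YP_Y+vN_d+\sum_ZW_Z+O(J^3L).$$

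The remainder is bounded in operator norm. Each $W_Z$ conserves particle number, acts on at most three connected sites, and has norm $O(J^2)$.

By the Cauchy-Schwarz inequality,

$$W_Z\ge P_ZW_ZP_Z-CJ\sum_{i\in Z}h_i-CJ^3.$$

After this replacement, the set of sites that are not low is conserved. Each such site costs at least $c$, while replacing it by a spin changes the other terms by at most $CJ$. The minimum is therefore attained with all sites low. Conversely, low states serve as trial states for the upper bound.

If $Z$ contains no defect, $P_ZW_ZP_Z$ receives contributions only from two opposite hops on the same bond. These give the superexchange of Sec. 4.2.1, multiplied by $1/(1-\theta')=1+O(\theta+J)$. All terms involving defects are bounded together by $CJ^2N_d=C\delta\sigma N_d$. The constants sum to $Le_*$, up to the stated errors and an end correction $O(J^2)$. ∎

## Appendix B. Proof of Proposition 5

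**Upper bound.** A state without defects gives $-bJ^2$ per rung. For the other bound, polarize all spins along $\tau^x$, so that $\langle X\rangle=0$. Place $k$ defects in each box of $\Lambda\simeq k/(y\delta)$ rungs.

Choose a smooth function $\varphi$, compactly supported in $0<\xi_1<\dots<\xi_k<1$, whose Dirichlet energy is close to the free-fermion minimum $\pi^2\sum_{j\le k}j^2$. For defects on rungs $\ell_j$ and legs $p_j$, take

$$\psi=\prod_j\left[1+(-1)^{p_j}\frac{is}{r}\partial_{\ell_j}\right]\varphi(\ell_1/\Lambda,\dots,\ell_k/\Lambda).$$

For small $J$, no two defects share a plaquette. The last two terms in Eq. (16) are then of higher order in $1/\Lambda$ than the first. The kinetic energy per box is thus arbitrarily close, in relative terms, to $\pi^2\kappa J\Lambda^{-2}\sum_{j\le k}j^2$. Taking $k$ large and optimizing $y$ proves Eq. (19).

**Lower bound.** We may assume that $\eta$ is small. We choose large constants $M$, $N$ and $a$, in that order, and then take $J$ small. Constants $C,c$ do not depend on these choices, but may depend on $x$. The number $k$ of defects is conserved and arbitrary.

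Number the sites along the snake $(1,1),(1,2),(2,2),(2,1),(3,1),\dots$, and list the spins in the same order. A state is then a spin-valued function $\psi(z_1<\dots<z_k)$ of the defect positions. Defect $j$ follows spin number $z_j-j$. A step along the snake leaves the spin list unchanged. Every plaquette consists of four consecutive sites.

*Step 1: localizing the defects.* Apply Eq. (4) with the functions $\prod_j\chi(\delta z_j/M-\alpha_j)$, $\alpha_j\in\mathbb Z$. Here $\chi$ is smooth, supported in $[-1,1]$, and its squared translates sum to one. A configuration allows at most $3k$ hops, so the cost is at most $Ck\sigma/M^2$. We may therefore assume that each $z_j$ lies in a fixed interval of length $2M/\delta$.

Divide the spin list into blocks of $N$ spins. Call a block *active* if it contains spin $z_j-j$ for some allowed $z_j$. There are at most $CkM/(N\delta)$ active blocks. The other blocks form at most $k+1$ stretches free of defects.

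For a complete active block $B$, let $\Pi_B$ project on its fully symmetric spin states. Set $\Pi_B=0$ for all other blocks. These projectors commute.

*Step 2: the exchange energy.* By subadditivity, $X\ge-bN'/2-C$ on any $N'$ consecutive sites free of defects.

On the symmetric states of a block free of defects, the isotropic part of $X$ vanishes. At fixed magnetization, such a state is the uniform superposition of all spin configurations. In this distribution $\langle\tau_i^z\tau_{i'}^z\rangle\ge-1/(N-1)$, and the covariances of disjoint bonds are $O(1/N)$. The block Hamiltonian $X_B$ thus has mean at least $-C$ and variance at most $CN$. Therefore

$$X_B\ge-\frac{bN}{2}(1-\Pi_B)-C\sqrt N.$$

Blocks containing a defect, and an incomplete active block, contribute errors of at most $CN$ each. Summing over all pieces gives

$$J^2X\ge-bJ^2(L-\Lambda_{\rm tot})-CJ^2-Ck\sigma\left(\frac{M}{\sqrt N}+N\delta\right), \tag{B1}$$

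where $\Lambda_{\rm tot}=\frac N2\sum_B\Pi_B\le L$.

*Step 3: the kinetic energy on a line.* A *line* is the set of values of $z=z_j$ between $z_{j-1}$ and $z_{j+1}$, with all other defects fixed. Each one-defect plaquette term belongs to exactly one line.

Replace the terms with several defects, and the end terms, by their lower bounds $cJ$, shared among the defects involved. This produces a potential on every site of the line that shares a plaquette with another defect or lies on an end rung. In particular, both ends of the line carry a potential. We obtain $\mathcal K\ge\sum F^{\rm line}$.

Let $\bar\psi_\ell$ be the average of $\psi$ over the two sites of rung $\ell$. Let $B(z)$ be the block containing spin $z-j$, with $\Pi_{B(z)}=0$ if $z=j$. We claim that

$$
\begin{aligned}
F^{\rm line}\ge{}&2(1-\eta)\kappa J{\sum_\ell}'\|\Pi_B(\bar\psi_{\ell+1}-\bar\psi_\ell)\|^2+c\eta J\sum_z\|\psi(z+1)-\psi(z)\|^2\\
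&+c_N\eta J\left[\sum_z\|(1-\Pi_{B(z)})\psi(z)\|^2+\sum_{\rm ends}\|\psi(z)\|^2\right],
\end{aligned}\tag{B2}
$$

with $c_N>0$. The primed sum runs over one-defect plaquettes whose three spins lie in a single block $B$.

The first term follows from Eq. (16), applied to a fraction $1-\eta$ of $F^{\rm line}$. The other terms come from the remaining fraction. Each step along the line either lies in a one-defect plaquette, whose null vectors are constant, or has a potential at both of its sites. This gives the second term.

For the third term, note first that $\psi(z)=0$ if $B(z)$ is inactive. Otherwise, suppose that all terms within distance $2N$ of $z$ vanish. Then $\psi$ is constant there. If the line ends in this range, $\psi(z)=0$. If it does not, $\psi(z)$ is symmetric in a chain of overlapping triples that covers $B(z)$, and so it is symmetric in the whole block. In both cases $(1-\Pi_{B(z)})\psi(z)=0$. For fixed $N$ only finitely many finite-dimensional quadratic forms occur, so this implication gives a bound with a constant $c_N>0$. Summing over $z$ proves Eq. (B2).

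The right sides of Eqs. (B1) and (B2) involve the spins only through the $\Pi_B$. We may therefore fix their eigenvalues. A *run* is a maximal sequence of consecutive blocks with $\Pi_B=1$. We call a position $z$ *closed* if $\Pi_{B(z)}=0$.

*Step 4: coarse graining.* Suppose that $z$ and $z+2a$ lie on the line and in the same run. Write $\psi(z+2a)-\psi(z)$ as a sum of at most $a$ increments of $\bar\psi$ and a bounded number of steps. At most $C(1+a/N)$ of these increments are missing from the primed sum, and we express those through steps too.

If $z$ lies in a run but $z\pm2a$ is outside that run or outside the line, we estimate $\psi(z)$ itself. We follow the line to the first closed position or to its end, and use half of the potential there.

In both cases the Cauchy-Schwarz inequality bounds the squared norm by the terms of Eq. (B2) along the path, multiplied by

$$\frac{a}{2(1-\eta)\kappa J}+\frac{C(1+a/N)}{\eta J}+\frac{C}{c_N\eta J}\le\frac{(1+C\eta)a}{2\kappa J}.$$

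The last inequality holds when $N$ and then $a$ are large. Each term is used by at most $2a+C$ paths. Summing over the lines, we obtain

$$\mathcal K\ge(1-C\eta)\frac{\kappa J}{a^2}\,\mathcal D+\frac12c_N\eta J\,k_{\rm closed}. \tag{B3}$$

Here $k_{\rm closed}$ counts the defects at closed positions. The operator $\mathcal D$ is the positive lattice Laplacian with step $2a$ for each of the other defects. It has Dirichlet conditions whenever a defect would leave its run or reach or pass another defect.

*Step 5: free fermions.* The right side of Eq. (B3) conserves the number of defects in each run and the residues of all $z_j$ modulo $2a$. For small $J$, a defect at a closed position costs more than $x\sigma$.

Consider a run of $2\Lambda$ spins holding $k_0\ge1$ defects. The integers $\lfloor(z_j-j)/2a\rfloor+j$ are strictly increasing and range over at most $\Lambda/a+k_0+1$ consecutive values. Extend the wave function by zero to all increasing sequences in this range. Then $\mathcal D$ becomes the Hamiltonian of free fermions on an open chain. The energy of the run is thus at least

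$$(1-C\eta)\frac{\kappa J}{a^2}\sum_{j=1}^{k_0}4\sin^2\frac{\pi j}{2(\Lambda/a+k_0+2)}.$$

If $k_0>\eta\Lambda/a$, this exceeds $Jk_0$ times a positive constant independent of $J$, and hence exceeds $x\sigma k_0$. Otherwise it is at least

$$(1-C\eta)\frac{\pi^2\kappa Jk_0^3}{3\Lambda^2}\ge(x-C\eta)\sigma k_0-p(x)J^2\Lambda,$$

by the definition of $p(x)$.

Finally, sum over the runs and add Eq. (B1) and the error from Step 1. We choose $M$, $N$ and $J$ so that $M^{-2}+M/\sqrt N+N\delta\le\eta$. The energy of $\mathcal K+J^2X$ is then bounded below by the minimum, over $0\le\Lambda_{\rm tot}\le L$, of

$$(x-C\eta)\sigma k-J^2\left[p(x)\Lambda_{\rm tot}+b(L-\Lambda_{\rm tot})\right]-CJ^2.$$

Since $\eta$ is arbitrary, this proves Eq. (18). ∎
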